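# Fair-Bias is 8-competitive: a short proof by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fakcharoenphol, Manurangsi and Vajanopath proved that the Fair-Bias algorithm for stochastic online metric matching is $O(1)$-competitive on every finite metric space. We give a proof of about one page. It rests on one inequality: the expected cost of a match with $k$ free servers exceeds that with $2k$ free servers by at most $2\,\mathrm{OPT}/\sqrt{nk}$. The proof treats every request distribution directly and gives competitive ratio $5+4\ln 2<8$. For unknown distributions, ratio $17$ follows.

## 1. Introduction

A set $S$ of $n$ labelled servers is placed in a finite metric space $(X,d)$. Several servers may share a location. Then $n$ requests arrive, drawn independently from a known distribution $D$ on $X$. Each must be matched at once to a free server, at a cost equal to their distance. Let $\mathrm{OPT}$ be the **expected** cost of a minimum-cost perfect matching between the requests and the servers. An algorithm is $\rho$-competitive if its expected cost is at most $\rho\,\mathrm{OPT}$.

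### Previous results

Gupta, Guruganesh, Peng and Wajc [GGPW] introduced Fair-Bias. They proved ratio $O((\log\log\log n)^2)$ on general metrics and $9$ on trees, and asked whether a constant ratio is possible in general. Three proofs that it is appeared in late 2026.

- **Fakcharoenphol, Manurangsi and Vajanopath** [FMV, Theorem 1.1] obtain a constant above $10000$. They reduce to the case where $n$ is a power of two and cluster the servers along a spanning-tree tour. They bound the tree's weight through the cut relaxation, and treat repeated clusters by peeling multiplicity layers.
- **Fan and Kang** [FK] obtain $700$ when $D$ is uniform on the servers, and $1401$ in general. They cluster by nearest-neighbour radii, bound the radii using Lipschitz functions with separated supports, and control large cluster counts by a recurrence.
- **Bansal, Gollapudi, Jabbarzade, Panigrahi, Purohit and Roghani** [B+] give the simplest of the three proofs. They show that another algorithm, SOAR, is $11$-competitive, and deduce ratio $23$ for Fair-Bias. They first reduce to random servers. They then prove a logarithmic growth bound for the optimum, using an urn process, geometric multiplicities, dual prices and a limit to exponential order statistics. An induction over harmonic sums finishes the proof. They also mention, without stating them, better constants from substantially more complicated arguments.

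For unknown $D$, the reductions of [FMV] and Harada [H] turn these results into constant ratios. The best one stated is $45$ [B+].

### What is new

We give a shorter proof of Theorem 1.1 of [FMV], for the same algorithm and in the same generality, with a smaller constant.

**Theorem 1.** *For every finite metric space, every placement of $n\ge1$ servers and every distribution $D$:*

*(a) the match that Fair-Bias makes when $k$ servers are free has expected cost at most $7\,\mathrm{OPT}/\sqrt{nk}$;*

*(b) the expected total cost of Fair-Bias is at most $(5+4\ln2)\,\mathrm{OPT}\le 8\,\mathrm{OPT}$.*

The new idea is to let the algorithm supply the clusters. When $2k$ servers are free, its transport plan splits $D$ into $2k$ cells of equal mass, one per server. The expected cost of spreading a server over its cell is exactly the algorithm's own cost at that step, so it needs no geometric estimate. We pair up the cells and keep from each pair the one that receives more requests. This selects a random set of $k$ servers, whose imbalance the offline optimum must pay for about $\sqrt{n/k}$ times over.

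The proof therefore needs no cluster construction, collision analysis or auxiliary algorithm. It also needs no reduction to uniform requests, random servers or special values of $n$. Its tools are Kantorovich–Rubinstein duality and the inequalities of Jensen and Hölder.

Several ingredients are borrowed. Conditioning on the most loaded servers is from [GGPW], and [FMV] extended it to clusters. The split into costs within and between clusters appears in [FMV] and [FK]. Sampling edges of an optimal matching appears in [YY], [FMV] and [B+]. The fourth-moment estimate is classical (see [Ber]) and is also used in [FK]. For uniform requests, a bound of the order in (a) is proved in the appendix of [FK] by a longer argument.

## 2. Transport and the algorithm

For a signed measure $z$ on $X$ of total mass zero, define the norm
$$
\|z\|=\max\Big\{\sum_{x}f(x)z(x)\;:\;|f(x)-f(y)|\le d(x,y)\text{ for all }x,y\Big\}.
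$$
Kantorovich–Rubinstein duality [V, Remark 6.5] states that the minimum cost of transporting a probability distribution $\mu$ to a probability distribution $\nu$ equals $\|\mu-\nu\|$. On a finite space this is linear programming duality. In particular, point masses satisfy $\|\delta_x-\delta_y\|=d(x,y)$ and $\|\delta_x-\nu\|=\sum_y\nu(y)\,d(x,y)$.

**Cells.** For a nonempty set $A\subseteq S$, let $U_A=\frac1{|A|}\sum_{s\in A}\delta_s$. Take an optimal transport plan from $U_A$ to $D$, with one row per server. Multiplying the row of $s$ by $|A|$ gives a probability distribution $D_s$, which we call the *cell* of $s$. Feasibility and optimality of the plan say that
$$
D=\frac1{|A|}\sum_{s\in A}D_s,
\qquad
\|U_A-D\|=\frac1{|A|}\sum_{s\in A}\|\delta_s-D_s\|. \tag{1}
$$

**Fair-Bias** [FMV, Algorithm 1]. When the set of free servers is $A$, compute such a plan. If the next request is at $x$, match it to $s\in A$ with probability $D_s(x)/(|A|\,D(x))$.

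Given the past, the chosen server and the request equal $(s,x)$ with probability $D_s(x)/|A|$. So the chosen server is uniform in $A$, and the expected cost of the step is $\|U_A-D\|$. By induction, the free set is always a uniformly random subset of its size. Hence, as observed in [GGPW], the expected total cost is $\sum_{k=1}^n c_k$, where
$$
c_k=\mathbb E\,\|U_A-D\|\qquad\text{for a uniformly random $k$-subset $A$ of $S$.}
$$

**The optimum.** Let $r_1,\dots,r_n$ be the requests and put $R=\sum_i\delta_{r_i}$. The triangle inequality along an optimal matching gives $\mathbb E\|R-nU_S\|\le\mathrm{OPT}$. By Jensen's inequality, every random variable $\xi$ defined jointly with the requests satisfies
$$
\mathbb E\,\big\|\,\mathbb E[R\mid\xi]-nU_S\big\|\le\mathrm{OPT}. \tag{2}
$$

## 3. Proof of Theorem 1

We apply (2) twice. The first application covers $k>n/2$.

**Lemma 2.** *For $1\le k\le n$, we have $c_k\le\left(\frac2k-\frac1n\right)\mathrm{OPT}$.*

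*Proof.* Draw the requests, fix an optimal matching, and list its edges in uniformly random order as $(r_1,s_1),\dots,(r_n,s_n)$. The shuffled requests are still independent with law $D$. The servers appear in uniformly random order, and each edge has expected length $\mathrm{OPT}/n$. For $A=\{s_1,\dots,s_k\}$,
$$
k(U_A-D)=\Big(nU_S-kD-\sum_{i>k}\delta_{r_i}\Big)+\sum_{i>k}(\delta_{r_i}-\delta_{s_i}).
$$
The first term equals $nU_S-\mathbb E[R\mid r_{k+1},\dots,r_n]$. So (2) and the triangle inequality give $k\,c_k\le\mathrm{OPT}+\frac{n-k}{n}\mathrm{OPT}$. ∎

**Lemma 3 (halving).** *For $1\le k\le n/2$, we have $c_k\le c_{2k}+2\,\mathrm{OPT}/\sqrt{nk}$.*

*Proof.* Fix a set $B$ of $2k$ servers, arranged in pairs $(p_1,q_1),\dots,(p_k,q_k)$. Let $(D_s)_{s\in B}$ be the cells of an optimal plan from $U_B$ to $D$. Let $\varepsilon\in\{\pm1\}^k$ be uniformly random. Form $A$ by taking $p_j$ when $\varepsilon_j=1$ and $q_j$ when $\varepsilon_j=-1$. We show that
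$$
\mathbb E\|U_A-D\|\le\|U_B-D\|+2\,\mathrm{OPT}/\sqrt{nk}. \tag{3}
$$
The lemma follows by averaging (3) over all sequences $p_1,q_1,\dots,p_k,q_k$ of distinct servers, since $B$ then becomes a uniform $2k$-subset and $A$ a uniform $k$-subset.

*Step 1: spread each server over its cell.* Put
$$
Y=\frac1{2k}\sum_{j=1}^k\varepsilon_j\,(D_{p_j}-D_{q_j}).
$$
The first identity in (1), applied to $B$, gives $\frac1k\sum_{s\in A}D_s=D+Y$. Thus
$$
U_A-D=\frac1k\sum_{s\in A}(\delta_s-D_s)+Y.
$$
Each $s\in B$ lies in $A$ with probability $1/2$, so the second identity in (1) gives
$$
\mathbb E\|U_A-D\|\le\|U_B-D\|+\mathbb E\|Y\|.
$$
It remains to show that $\mathbb E\|Y\|\le2\,\mathrm{OPT}/\sqrt{nk}$. This expectation depends only on the law of $\varepsilon$, so we may couple $\varepsilon$ with the requests as we like.

*Step 2: let the requests choose the signs.* Generate each of the $n$ requests independently by picking $s\in B$ uniformly and then sampling from $D_s$. By (1), each request has law $D$. Let $N_s$ be the number of times $s$ is picked, and put
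$$
M_j=N_{p_j}+N_{q_j},\qquad Z_j=N_{p_j}-N_{q_j},\qquad a=\mathbb E|Z_1|.
$$
Let $\varepsilon_j$ be the sign of $Z_j$, decided by an independent fair coin if $Z_j=0$.

Exchanging the picks of $p_j$ and $q_j$ and reversing the $j$th coin preserves the joint law of the picks and coins. It flips $\varepsilon_j$, and it fixes the other signs and all the $M_i$ and $|Z_i|$. Hence $\varepsilon$ is uniform and independent of $(M_i,|Z_i|)_{i\le k}$.

Given the picks and coins, the mean of $R$ is
$$
\sum_{s\in B}N_sD_s=\sum_{j=1}^k\Big(M_j\,\frac{D_{p_j}+D_{q_j}}2+\varepsilon_j|Z_j|\,\frac{D_{p_j}-D_{q_j}}2\Big).
$$
Since $\mathbb E M_j=n/k$ and $\mathbb E|Z_j|=a$, it follows that
$$
\mathbb E[R\mid\varepsilon]=nD+kaY.
$$
Write $v=nD-nU_S$. By (2), and because $Y$ and $-Y$ have the same law,
$$
\mathrm{OPT}\ \ge\ \mathbb E\|v+kaY\|
\ =\ \tfrac12\,\mathbb E\big(\|v+kaY\|+\|v-kaY\|\big)
\ \ge\ ka\,\mathbb E\|Y\|. \tag{4}
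$$

*Step 3: estimate $a$.* The variable $Z_1$ is a sum of $n$ independent terms. Each is $+1$ or $-1$ with probability $1/(2k)$ apiece, and $0$ otherwise. With $m=n/k\ge1$, we have $\mathbb EZ_1^2=m$ and $\mathbb EZ_1^4\le m+3m^2\le4m^2$. Hölder's inequality gives
$$
m^3=(\mathbb EZ_1^2)^3\le(\mathbb E|Z_1|)^2\,\mathbb EZ_1^4\le4a^2m^2.
$$
So $ka\ge\frac12\sqrt{nk}$, and (4) gives $\mathbb E\|Y\|\le2\,\mathrm{OPT}/\sqrt{nk}$. ∎

**Proof of Theorem 1(a).** We use downward induction on $k$. If $k>n/2$, Lemma 2 gives $c_k\le2\,\mathrm{OPT}/k\le2\sqrt2\,\mathrm{OPT}/\sqrt{nk}$. If $k\le n/2$, Lemma 3 and the bound for $2k$ give
$$
c_k\le\Big(\frac7{\sqrt2}+2\Big)\frac{\mathrm{OPT}}{\sqrt{nk}}\le\frac{7\,\mathrm{OPT}}{\sqrt{nk}}.\qquad∎
$$

Since $\sum_{k\le n}k^{-1/2}\le2\sqrt n$, Fair-Bias is $14$-competitive. **This completes the proof of the main theorem of [FMV].** Part (b) only sums the same two lemmas more carefully.

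**Proof of Theorem 1(b).** Put $T=\sum_{k=1}^nc_k$, and $c_k=0$ for $k>n$. For $|A|\ge2$, the measure $U_A$ is the average of $U_{A\setminus\{s\}}$ over $s\in A$. By convexity, $c_k$ is therefore nonincreasing, and so $\sum_kc_{2k}\le T/2$.

Define a decreasing function $g$ by $g(x)=3/\sqrt{2x}$ on $(0,\frac12]$ and $g(x)=2/x-1$ on $[\frac12,1]$. Since $2\le3/\sqrt2$, Lemmas 2 and 3 give
$$
c_k\le c_{2k}+g(k/n)\,\frac{\mathrm{OPT}}n\qquad(1\le k\le n).
$$
Summing over $k$,
$$
T\le\frac T2+\mathrm{OPT}\int_0^1g(x)\,dx=\frac T2+\Big(\frac52+2\ln2\Big)\mathrm{OPT}.\qquad∎
$$

*Remark.* In [GGPW], Fair-Bias is defined for $D=U_S$. Other distributions are handled by first moving each request to a server location, which turns ratio $\rho$ into $2\rho+1$ [GGPW, Lemma 2.1]. The figures $9$, $1401$ and $23$ in the introduction arise this way. Theorem 1 gives ratio $17$ for that variant.

## 4. Unknown distributions

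For completeness we also derive the result of [FMV] for unknown $D$. The algorithm and the argument in this section are theirs. Our only change is to allow any intermediate distribution $\nu$, which saves a factor of two.

Let $\widehat D_t=\frac1t\sum_{i\le t}\delta_{r_i}$. After seeing $r_t$, *Empirical-Fair-Bias* serves it by a Fair-Bias step with $\widehat D_t$ in place of $D$. The optimal plan is chosen as a fixed function of the free set and $\widehat D_t$. Write $\mathrm{FB}(\nu)$, $\mathrm{EFB}(\nu)$ and $\mathrm{OPT}(\nu)$ for the expected costs of the two algorithms and of the optimum when the requests have law $\nu$.

**Corollary 4.** *For all distributions $D$ and $\nu$ on $X$,*
$$
\mathrm{EFB}(D)\le2\,\mathrm{FB}(\nu)+\mathrm{OPT}(D).
$$
*In particular, Empirical-Fair-Bias is $17$-competitive.*

*Proof.* Let $F_t$ be the free set before step $t$. We claim that $F_t$ is a uniform $(n-t+1)$-subset of $S$, independent of the multiset $\{r_1,\dots,r_{t-1}\}$. This is clear for $t=1$.

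Suppose it holds for $t$. Since $r_t$ is independent of the past, $F_t$ is independent of $(\widehat D_t,r_t)$. By exchangeability of the requests, the law of $r_t$ given $(F_t,\widehat D_t)$ is then $\widehat D_t$. So the calculation of Section 2 applies conditionally on $(F_t,\widehat D_t)$: the chosen server is uniform in $F_t$, and the expected cost is $\|U_{F_t}-\widehat D_t\|$. In particular, $F_{t+1}$ is uniform and independent of $\widehat D_t$, which proves the claim.

Let $c_k(\nu)$ denote $c_k$ with $\nu$ in place of $D$. The first $t$ edges of the shuffled matching in Lemma 2 join $t$ independent requests to a uniform $t$-subset of $S$. Therefore $\mathbb E\|\widehat D_t-\nu\|\le\mathrm{OPT}(D)/n+c_t(\nu)$, and
$$
\mathbb E\|U_{F_t}-\widehat D_t\|\le c_{n-t+1}(\nu)+c_t(\nu)+\mathrm{OPT}(D)/n.
$$
Summing over $t$ proves the inequality. Taking $\nu=D$ and applying Theorem 1(b) gives ratio $17$. ∎

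Taking $\nu=U_S$ instead recovers [FMV, Theorem 1.2]: if $\mathrm{FB}(U_S)\le\rho\,\mathrm{OPT}(U_S)$, then $\mathrm{EFB}(D)\le(4\rho+1)\,\mathrm{OPT}(D)$. Indeed, couple each request from $U_S$ optimally with one from $D$. The triangle inequality and Lemma 2 with $k=n$ then give $\mathrm{OPT}(U_S)\le\mathrm{OPT}(D)+n\,c_n(D)\le2\,\mathrm{OPT}(D)$.
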